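\documentclass{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\czero}{\mathrm{CAT}(0)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Bounded packing of abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated virtually abelian group has bounded packing in every group which contains it. Thus the example of a cyclic subgroup without bounded packing, asked for by Hruska and Wise, does not exist. It also follows that abelian subgroups of $\mathrm{CAT}(0)$ groups have bounded packing, which answers a question of Wise and Woodhouse. Conversely, we show that a finitely generated subgroup of $GL_d(\mathbb C)$ which is not virtually abelian fails to have bounded packing in some finitely generated group.
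\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection*{Background and motivation}
Let $H$ be a subgroup of a group $G$ and let $S\subset G$ be finite. Two cosets $gH$ and $g'H$ are \emph{$S$--close} if $g^{-1}g'\in H(S\cup S^{-1})H$.

\begin{defn}[Bounded packing]
The subgroup $H$ has \emph{bounded packing} in $G$ if for every finite $S\subset G$ there is an upper bound on the size of a family of distinct, pairwise $S$--close cosets of $H$.
\end{defn}

If $G$ is finitely generated and $S$ is the ball of radius $D$ in a word metric, then two cosets are $S$--close exactly when their distance is at most $D$. So this agrees with the definition of Hruska and Wise \cite{HW}. The notion originates in Sageev's work on cubulations, where it bounds the dimension of the cube complex dual to a codimension--$1$ subgroup \cite{Sag}.

Bounded packing is known for quasiconvex subgroups of hyperbolic groups \cite{GMRS}, for many relatively quasiconvex subgroups \cite{HW}, for separable subgroups \cite{Yang}, and for subgroups of nilpotent-by-polycyclic groups \cite{Sar}. It can fail for a finitely generated metabelian subgroup \cite{Sar}. Hruska and Wise posed the problem of finding a \emph{cyclic} subgroup of a finitely generated group which does not have bounded packing \cite[Section~2]{HW}.

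The closest earlier result is due to Wise and Woodhouse \cite{WW}. Using a cubical flat torus theorem, they proved bounded packing for abelian subgroups of groups acting properly and cocompactly on $\czero$ cube complexes. They asked whether the same holds for abelian, or at least cyclic, subgroups of $\czero$ groups and of (bi)automatic groups.

\subsection*{Packing of abelian subgroups}
It turns out that no assumption on the ambient group is needed.

\begin{thm}[Theorem~\ref{thm:main}]\label{introthm:main}
Let $G$ be any group and let $H\le G$ be a finitely generated virtually abelian subgroup. Then $H$ has bounded packing in $G$.
\end{thm}

In particular, the example sought by Hruska and Wise does not exist. Theorem~\ref{introthm:main} also answers the question of Wise and Woodhouse for $\czero$ groups, and for finitely generated subgroups of automatic groups.

\begin{cor}[Corollary~\ref{cor:cat0}]
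Every virtually solvable subgroup of a $\czero$ group has bounded packing. So does every finitely generated abelian subgroup of an automatic group.
\end{cor}

Finite generation cannot be dropped from Theorem~\ref{introthm:main}, see Proposition~\ref{prop:fg}. Nor can `abelian' be replaced by `nilpotent of class two'. In fact, the conclusion characterizes virtually abelian groups among the finitely generated linear groups in characteristic zero.

\begin{thm}[Theorem~\ref{thm:converse}]\label{introthm:converse}
Let $H\le GL_d(\C)$ be a group which is not virtually abelian. Then there is a group $G$, generated by $H$ and one further element, in which $H$ does not have bounded packing.
\end{thm}

\subsection*{Applications to graphs and cube complexes}
Theorem~\ref{introthm:main} can be restated in terms of actions on graphs which need not be locally finite.

\begin{cor}[Corollary~\ref{cor:graph}]
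Suppose a group acts on a simplicial graph with finitely many orbits of edges and with finitely generated virtually abelian vertex stabilizers. Then the complete subgraphs have bounded size.
\end{cor}

If a finitely generated codimension--$1$ subgroup of a finitely generated group has bounded packing, then Sageev's dual cube complex is finite dimensional, see \cite{Sag} and \cite[Section~3]{HW}. By Theorem~\ref{introthm:main} this applies to every finitely generated virtually abelian codimension--$1$ subgroup.

\subsection*{Comments on the proof}
One step of our proof, the passage to a cross-section, adapts part of the approach of Huang and Prytu{\l}a to commensurators \cite{HP}. If an abelian subgroup $B$ of a $\czero$ group acts cocompactly on a flat $E$, then its commensurator acts on the parallel set $E\times E^\perp$, and they treat the two factors separately. The linear part of the action on $E$, which we call the holonomy, is finite when enough geometric structure has to be preserved. Finite holonomy in turn forces elements to commute.

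In our setting there is no space. A large family of pairwise close cosets of $H$ contains a large subfamily whose members are all parallel along one subgroup $B\le H$. Three such cosets already force the holonomy along $B$ to be trivial, so we may pass to the cross-section, which is a quotient by $B$. There each triple of cosets has a second holonomy, with values in $H/B$. We show that it is constant, and this again produces commuting elements. They behave like the translations of an affine line on which the cosets are points.

The remaining steps are algebraic. A variant of an induction of Baumslag \cite{Bau} produces a commutative ring and then a field. We finish with a theorem of Beukers and Schlickewei \cite{BS} in characteristic zero, and with valuations in positive characteristic. It\^o's theorem that a product of two abelian subgroups is metabelian \cite{Ito} suggested that such a structure should appear, although we do not use it.

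\subsection*{Organization of the paper}
Section~\ref{sec:background} reduces bounded packing to a statement about a single double coset. Section~\ref{sec:holonomy} contains the two holonomy arguments, and Section~\ref{sec:field} constructs the field. Theorems~\ref{introthm:main} and~\ref{introthm:converse} are proved in Sections~\ref{sec:main} and~\ref{sec:converse} respectively. The latter section can be read on its own. We close with examples and questions in Section~\ref{sec:examples}.

\section{Background on bounded packing}
\label{sec:background}
Abelian subgroups are written multiplicatively, and $x/y$ stands for $xy^{-1}$. By rank we mean torsion-free rank.

\begin{lem}\label{lem:index}
Let $H'\le H\le G$ with $[H:H']$ finite. If $H'$ has bounded packing in $G$, then so does $H$.
\end{lem}

\begin{proof}
Choose a finite set $U$ with $H=UH'=H'U^{-1}$. If the cosets $g_iH$ are distinct and pairwise $S$--close, then the cosets $g_iH'$ are distinct and pairwise $U^{-1}SU$--close.
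\end{proof}

\begin{defn}
Let $s\in G\setminus H$. An \emph{$s$--chain} is a sequence $g_0,\ldots,g_n$ in $G$ such that $g_i^{-1}g_j\in HsH$ whenever $i<j$.
\end{defn}

An $s$--chain remains one if we multiply all its terms on the left by the same element of $G$, or any one of its terms on the right by an element of $H$.

\begin{lem}\label{lem:ramsey}
Suppose that for each $s\in G\setminus H$ the $s$--chains have bounded length. Then $H$ has bounded packing in $G$.
\end{lem}

\begin{proof}
Let $g_0H,\ldots,g_NH$ be distinct and pairwise $S$--close. Color each pair $i<j$ by some $s\in S\cup S^{-1}$ with $g_i^{-1}g_j\in HsH$. As the cosets are distinct, $s\notin H$. A monochromatic set of indices gives an $s$--chain, so Ramsey's theorem bounds $N$.
\end{proof}

The following example is the model for the whole argument.

\begin{example}\label{ex:affine}
Let $F$ be a field, let $H\le F^\times$ and let $G=F\rtimes H$. Let $s$ be the translation by $1$. Then $G/H=F$, and $s$--chains correspond to sequences $y_0,\ldots,y_n$ in $F$ with $y_j-y_i\in H$ for all $i<j$.
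\end{example}

\section{Parallel directions and holonomy}
\label{sec:holonomy}
In this section $H\le G$ is abelian and $s\in G\setminus H$.

\subsection{Passing to the cross-section}
Put $B=H\cap sHs^{-1}$. This is the subgroup along which the cosets $H$ and $sH$ are parallel.

\begin{lem}\label{lem:split}
Suppose there is an $s$--chain with three terms. Then $B$ is central in $\langle H,s\rangle$. The images $\bar H$ and $\bar s$ in $\langle H,s\rangle/B$ satisfy $\bar s\notin\bar H$ and $\bar H\cap\bar s\bar H\bar s^{-1}=1$, and every $s$--chain gives an $\bar s$--chain of the same length.
\end{lem}

\begin{proof}
The identity $(g_0^{-1}g_1)(g_1^{-1}g_2)=g_0^{-1}g_2$ gives $sms=psq$ for some $m,p,q\in H$. Let $b\in B$ and $b'=s^{-1}bs\in H$. Since $H$ is abelian,
\[
s^{-1}b's=(sms)^{-1}b(sms)=(psq)^{-1}b(psq)=b'.
\]
Hence $b=sb's^{-1}=b'$, so $s$ centralizes $B$. Thus $B$ is central in $\langle H,s\rangle$. The assertions about $\bar H$ and $\bar s$ hold because both $H$ and $sHs^{-1}$ contain $B$. Finally, after a left translation an $s$--chain starts with $1$. It then lies in $\langle H,s\rangle$ and projects to an $\bar s$--chain.
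\end{proof}

\begin{remark}
Suppose $G$ is a $\czero$ group. In the terms of \cite[Section~3]{HP}, Lemma~\ref{lem:split} says that $\langle H,s\rangle$ lies in the commensurator of $B$ and acts by translations on the flat factor of the corresponding parallel set. The third coset is essential: in the groups of Leary and Minasyan \cite{LM} there is an element $s$ which commensurates $B$ and has holonomy of infinite order.
\end{remark}

For the rest of the section we assume that
\begin{equation}\label{eq:transverse}
H\cap sHs^{-1}=1.
\end{equation}
Then each element of $HsH$ can be written as $asb^{-1}$ with \emph{unique} $a,b\in H$.

\subsection{Triangles}
Let
\[
\T=\{(p,m,q)\in H^3\mid psms=sq\}.
\]
The defining equation is equivalent to each of
\begin{equation}\label{eq:forms}
s^{-1}p^{-1}s=msq^{-1}\qquad\text{and}\qquad sqs^{-1}=psm.
\end{equation}

\begin{lem}\label{lem:rules}
An element of $\T$ is determined by its first coordinate, and also by its third coordinate. Moreover, for $(p,m,q)$, $(p',m',q')$, $(p'',m'',q'')\in\T$ the following hold.
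\begin{enumerate}
\item If $pp'=p''$, then $(m'/m'',\ m/q',\ q/q'')\in\T$.
\item If $qq'=q''$, then $(p/p'',\ mp',\ m''/m')\in\T$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:forms} and the uniqueness noted above. If $pp'=p''$, then the first equation in \eqref{eq:forms} gives
\[
(m's{q'}^{-1})(msq^{-1})=m''s{q''}^{-1},
\]
which is (1). If $qq'=q''$, then the second equation gives $(psm)(p'sm')=p''sm''$, which is (2).
\end{proof}

Let $g_0,\ldots,g_n$ be an $s$--chain. For $i<j$ define $a_{ij},b_{ij},e_{ij}\in H$ by
\[
g_i^{-1}g_j=a_{ij}\,s\,b_{ij}^{-1},\qquad e_{ij}=a_{ij}/b_{ij}.
\]
For $i<j<k$, the identity $(g_i^{-1}g_j)(g_j^{-1}g_k)=g_i^{-1}g_k$ says that
\[
T_{ijk}=(p_{ijk},m_{ijk},q_{ijk}):=\Big(\frac{a_{ij}}{a_{ik}},\ \frac{a_{jk}}{b_{ij}},\ \frac{b_{jk}}{b_{ik}}\Big)\in\T.
\]
In Example~\ref{ex:affine} we have $a_{ij}=b_{ij}=y_j-y_i$ if the $g_i$ are translations. There one can interchange the sides $ij$ and $jk$ of a triangle. The next lemma shows that a fourth coset allows us to do so in general, up to error terms.

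\begin{lem}\label{lem:swap}
For all indices $h<i<j<k$ we have
\[
\Big(\frac{a_{jk}}{a_{ik}}\cdot\frac{e_{hj}}{e_{hi}},\ \ \frac{a_{ij}}{b_{jk}}\cdot\frac{e_{hi}}{e_{hk}},\ \ \frac{a_{ij}}{a_{ik}}\Big)\in\T.
\]
Consequently, for fixed $i<j<k$, the ratios of $e_{hi}$, $e_{hj}$ and $e_{hk}$ to one another do not depend on $h<i$.
\end{lem}

\begin{proof}
We have $p_{hij}p_{hjk}=p_{hik}$. Lemma~\ref{lem:rules}(1), applied to $T_{hij},T_{hjk},T_{hik}$ in this order, gives
\[
T=\Big(\frac{m_{hjk}}{m_{hik}},\ \frac{m_{hij}}{q_{hjk}},\ \frac{q_{hij}}{q_{hik}}\Big)\in\T.
\]
Now Lemma~\ref{lem:rules}(2) applies to $T,T_{hik},T_{hij}$ in this order, and gives
\[
\Big(\frac{m_{hjk}}{m_{hik}\,p_{hij}},\ \frac{m_{hij}\,p_{hik}}{q_{hjk}},\ \frac{m_{hij}}{m_{hik}}\Big)\in\T.
\]
Substituting the definitions, we obtain the triple in the statement. Its third coordinate does not depend on $h$. By Lemma~\ref{lem:rules}, neither do the other two.
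\end{proof}

\subsection{Holonomy of a triangle}
The \emph{holonomy} of $(p,m,q)\in\T$ is the element $pm/q\in H$. Thus the holonomy of $T_{ijk}$ is
\[
\delta_{ijk}=e_{ij}e_{jk}/e_{ik}.
\]

\begin{lem}\label{lem:holonomy}
Let $g_0,\ldots,g_n$ be an $s$--chain with $n\ge5$. Then $\delta_{0jk}$ is the same for all $1\le j<k\le n$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:indepk}
\text{if $j\le n-3$, then $\delta_{0jk}$ does not depend on $k>j$.}
\end{equation}
Let $j<k<l$. As at least three indices follow $j$, we can complete $\{k,l\}$ to a set of three indices larger than $j$. Lemma~\ref{lem:swap}, with $h=0$ and with $h=j$, gives $e_{0l}/e_{0k}=e_{jl}/e_{jk}$. This means that $\delta_{0jk}=\delta_{0jl}$.

Next we invert the chain about $g_0$. Put $g'_0=1$ and $g'_j=a_{0j}^{-1}s$ for $j\ge1$. For $1\le j<k$ we have
\[
{g'_k}^{-1}g'_j=s^{-1}p_{0jk}^{-1}s\in HsH
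\]
by \eqref{eq:forms}. Hence $g'_0,g'_n,g'_{n-1},\ldots,g'_1$ is an $s$--chain. The element of $\T$ associated with its terms $g'_0,g'_k,g'_j$ has first coordinate $a_{0k}^{-1}/a_{0j}^{-1}=p_{0jk}$. So it equals $T_{0jk}$ and has holonomy $\delta_{0jk}$. In the new chain $g'_k$ is followed by $k-1$ terms. Applying \eqref{eq:indepk} to this chain, we find that
\begin{equation}\label{eq:indepj}
\text{if $k\ge4$, then $\delta_{0jk}$ does not depend on $j$ with $1\le j<k$.}
\end{equation}

If $k\ge4$, then $\delta_{0jk}=\delta_{01k}=\delta_{01n}$ by \eqref{eq:indepj} and \eqref{eq:indepk}. If $k\le3$, then $j\le2\le n-3$, and $\delta_{0jk}=\delta_{0jn}=\delta_{01n}$ by \eqref{eq:indepk} and \eqref{eq:indepj}.
\end{proof}

Given $t\in G$ and $x\in H$, we write $t_x=xtx^{-1}$.

\begin{defn}
Let $I$ be a finite ordered set. An \emph{additive system} over $H$ indexed by $I$ consists of an element $t\in G\setminus\{1\}$ and elements $a_{ij}\in H$, for $i<j$ in $I$, such that the map $x\mapsto t_x$ is injective on $H$ and
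\begin{equation}\label{eq:additive}
t_{a_{ij}}t_{a_{jk}}=t_{a_{jk}}t_{a_{ij}}=t_{a_{ik}}\qquad\text{for all } i<j<k.
\end{equation}
\end{defn}

\begin{prop}\label{prop:additive}
Assume \eqref{eq:transverse}. If there is an $s$--chain $g_0,\ldots,g_n$ with $n\ge5$, then there is an additive system over $H$ indexed by $\{1,\ldots,n\}$.
\end{prop}

\begin{proof}
Multiplying $g_1,\ldots,g_n$ on the right by elements of $H$, we arrange that $e_{0j}=1$ for all $j$. Then $e_{jk}=\delta_{0jk}$ for $1\le j<k$. By Lemma~\ref{lem:holonomy} these elements have a common value $e$. Put $t=se$. For $1\le j<k$ we get
\[
g_j^{-1}g_k=a_{jk}\,se\,a_{jk}^{-1}=t_{a_{jk}}.
\]
Hence $t_{a_{ij}}t_{a_{jk}}=t_{a_{ik}}$ for $1\le i<j<k$. Lemma~\ref{lem:swap} with $h=0$ now reads
\[
\frac{a_{jk}}{a_{ik}}\;s\;\frac{e\,a_{ij}}{a_{jk}}\;s=s\;\frac{a_{ij}}{a_{ik}}.
\]
Multiplying by $a_{ik}$ on the left and by $e/a_{ij}$ on the right gives $t_{a_{jk}}t_{a_{ij}}=t_{a_{ik}}$.

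We have $t\ne1$ because $s\notin H$. An element of $H$ commuting with $t$ lies in $H\cap tHt^{-1}=H\cap sHs^{-1}=1$, so $x\mapsto t_x$ is injective.
\end{proof}

\section{From additive systems to fields}
\label{sec:field}
In this section $H$ is a finitely generated abelian subgroup of $G$. We fix an additive system $(t,a_{ij})$ over $H$ indexed by a set $I$ with $|I|\ge3$.

Put $a_{ji}=a_{ij}$. We call these elements \emph{labels}. For $c\in I$, the elements $a_{ci}$ with $i\neq c$ are the \emph{labels at $c$}. Let $L_I\le H$ be the subgroup generated by all ratios of two labels, and let
\[
K=\{l^2\mid l\in L_I\}.
\]
Any two edges of a complete graph are adjacent to a common edge. Hence $K$ is generated by the elements $x^2/y^2$, where $x$ and $y$ are labels at the same index.

\subsection{Commuting conjugates}
Let $C$ be the set of all $h\in H$ such that $t_h$ commutes with $t$. Then $t_x$ and $t_y$ commute if and only if $x/y\in C$.

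Let $c,i,j\in I$ be distinct. Conjugating \eqref{eq:additive} by $h\in H$, we see that $t_{ha_{ci}}$ and $t_{ha_{cj}}$ commute, and that
\begin{equation}\label{eq:signs}
t_{ha_{ij}}=(t_{ha_{ci}})^{\pm1}(t_{ha_{cj}})^{\pm1},
\end{equation}
with signs depending only on the order of $c,i,j$. Let $V(h)$ be the group generated by the elements $t_{hx}$, where $x$ runs over all labels. By \eqref{eq:signs}, the labels at any one index suffice to generate $V(h)$. In particular $V(h)$ is abelian.

\begin{lem}\label{lem:line}
Let $x$ and $y$ be labels at the same index. If $h\in C$ and $hy/x\in C$, then $hx/y\in C$.
\end{lem}

\begin{proof}
Write $x=a_{ci}$ and $y=a_{cj}$. We may assume $i\ne j$. Put $z=a_{ij}$. By assumption $t_{hy}$ commutes with $t_y$ and with $t_x$, hence with $t_z$ by \eqref{eq:signs}. The element $t_{hz}$ also commutes with $t_z$, since $h\in C$. Therefore $t_{hx}$ commutes with $t_z$, again by \eqref{eq:signs}. As $t_{hx}$ commutes with $t_x$ too, it commutes with $t_y$.
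\end{proof}

\begin{lem}\label{lem:squares}
For every $k\in K$ and all labels $u,v$ we have $ku/v\in C$. In particular $K\subset C$.
\end{lem}

\begin{proof}
Call $k\in H$ \emph{good} if $ku/v\in C$ for all labels $u,v$. Equivalently, $V(k)$ centralizes $V(1)$. The identity is good, since $V(1)$ is abelian. So it suffices to show that if $k$ is good and $x,y$ are labels at $c$, then $kx^2/y^2$ is good.

Let $u,v$ be labels at $c$. Both $h=kx/u$ and $hv/x=kv/u$ lie in $C$. By Lemma~\ref{lem:line},
\begin{equation}\label{eq:halfway}
kx^2/(uv)\in C\qquad\text{for all labels $u,v$ at $c$.}
\end{equation}
Now put $h'=kx^2/(yv)$. Both $h'$ and $h'y/u=kx^2/(uv)$ lie in $C$ by \eqref{eq:halfway}. Lemma~\ref{lem:line} gives
\[
h'u/y=(kx^2/y^2)\,u/v\in C.
\]
Thus a generating set of $V(kx^2/y^2)$ commutes with a generating set of $V(1)$.
\end{proof}

\subsection{The field}
\begin{prop}\label{prop:field}
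Suppose $L_I$ is infinite. Then there are an algebraically closed field $F$ and a homomorphism $\chi\colon H\to F^\times$ such that:
\begin{enumerate}
\item for all $i<j<k$ we have $\chi(a_{ik})=\pm\chi(a_{ij})\pm\chi(a_{jk})$ for some choice of signs;
\item either $F$ has characteristic zero or $\chi(L_I)$ is infinite.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:squares} the group $M=\langle t_k\mid k\in K\rangle$ is abelian. Conjugation makes it a cyclic $\Z K$--module generated by $t$. So $M$ is isomorphic as a module to the Noetherian commutative ring $R=\Z K/\mathrm{Ann}(t)$. The group $K$ has finite index in $L_I$ and the elements $t_k$ are distinct, so $R$ is infinite. Now $R$ has a finite filtration by ideals whose successive quotients are of the form $R/\mathfrak p$ with $\mathfrak p$ prime. Hence $R/\mathfrak p$ is infinite for some prime $\mathfrak p$.

Let $F$ be an algebraic closure of the fraction field of $R/\mathfrak p$. Since $F^\times$ is divisible, the natural map $K\to F^\times$ extends to a homomorphism $\chi\colon H\to F^\times$. The infinite ring $R/\mathfrak p$ is additively generated by $\chi(K)$. In positive characteristic this forces $\chi(K)$ to be infinite, which proves (2).

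To prove (1), put $u=a_{ij}/a_{ik}$ and $v=a_{jk}/a_{ik}$. Each element of $\langle u,v\rangle$ is the product of an element of $K$ with one of $1,u,v,u/v$. By Lemma~\ref{lem:squares} we get $\langle u,v\rangle\subset C$. So the conjugates of $t$ by $\langle u,v\rangle$ generate an abelian group, which is a module over $\Z\langle u,v\rangle$. Conjugating \eqref{eq:additive} by $a_{ik}^{-1}$ gives $t=t_ut_v$. Thus $t$ is annihilated by $1-u-v$, and hence by
\[
(1-u-v)(1-u+v)(1+u-v)(1+u+v)=(1+u^2-v^2)^2-4u^2.
\]
The right-hand side lies in $\Z K$, so it vanishes in $R$ and in $F$. Applying the ring homomorphism $\Z H\to F$ induced by $\chi$, we conclude that one of the four elements $1\pm\chi(u)\pm\chi(v)$ is zero.
\end{proof}

\section{The virtually abelian case}
\label{sec:main}
We use the following result on the unit equation.

\begin{thm}[{\cite{BS}}]\label{thm:BS}
For every $r$ there is a number $b(r)$ such that each finitely generated subgroup of $(\C^\times)^2$ of rank at most $r$ contains at most $b(r)$ pairs $(x,y)$ with $x+y=1$.
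\end{thm}

The same bound holds over any field of characteristic zero, because its finitely generated subfields embed in $\C$.

\begin{lem}\label{lem:units}
For all $r\ge0$ and $m\ge4$ there is $N=N(r,m)\ge m$ with the following property. Let $F$ be an algebraically closed field and let $\Gamma\le F^\times$ be finitely generated of rank at most $r$. Let $I$ be a finite ordered set with $|I|\ge N$. Suppose that elements $d_{ij}\in\Gamma$, for $i<j$ in $I$, satisfy $d_{ik}=\pm d_{ij}\pm d_{jk}$ whenever $i<j<k$. Then $F$ has positive characteristic, and there is $J\subset I$ with $|J|=m$ such that all ratios of the $d_{ij}$ with $i,j\in J$ are roots of unity.
\end{lem}

\begin{proof}
We apply Ramsey's theorem for triples twice. The number of colors is bounded in terms of $r$, so the subsets obtained are as large as we wish if $N$ is large in terms of $r$ and $m$.

First we may assume that $d_{ik}=\alpha d_{ij}+\beta d_{jk}$ for all $i<j<k$, with fixed $\alpha,\beta\in\{\pm1\}\subset F$. For $i<j<k<l$, expanding $d_{il}$ in two ways gives
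\[
(\alpha-1)d_{ij}=(\beta-1)d_{kl}.
\]
Suppose $(\alpha,\beta)\ne(1,1)$. Then $\alpha=\beta=-1\ne1$ and $d_{ij}=d_{kl}$. After discarding the last two indices, all $d_{ij}$ have a common value $d$. Then $d=-2d$, so the characteristic is $3$ and we are done. Hence we may assume that
\begin{equation}\label{eq:sum}
d_{ik}=d_{ij}+d_{jk}\qquad\text{for all } i<j<k.
\end{equation}

Let $i$ and $k$ be the first and the last index. The pairs $(d_{ij}/d_{ik},d_{jk}/d_{ik})$ with $i<j<k$ solve $x+y=1$ in $\Gamma^2$. They are distinct, since $d_{ij'}-d_{ij}=d_{jj'}\ne0$ for $j<j'$. For large $N$, Theorem~\ref{thm:BS} shows that $F$ has characteristic $p>0$.

Consider the valuations $\nu\colon F^\times\to\mathbb R$. An element $x\in F^\times$ satisfies $\nu(x)=0$ for all $\nu$ if and only if it is algebraic over $\mathbb F_p$, that is, a root of unity. Indeed, a transcendental $x$ belongs to a transcendence basis, and the $x$--adic valuation of the field generated by this basis extends to $F$. The restrictions of valuations to $\Gamma$ span a subspace of $\mathrm{Hom}(\Gamma,\mathbb R)$. So there is a set $\mathcal V$ of at most $r$ valuations such that any element of $\Gamma$ on which they all vanish is a root of unity.

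For $\nu\in\mathcal V$ write $\nu_{ij}=\nu(d_{ij})$. By \eqref{eq:sum}, each triple $i<j<k$ is of one of the following types:
\begin{align*}
&\text{(a) } \nu_{ij}=\nu_{jk}=\nu_{ik}, &&\text{(b) } \nu_{jk}>\nu_{ij}=\nu_{ik},\\
&\text{(c) } \nu_{ij}>\nu_{jk}=\nu_{ik}, &&\text{(d) } \nu_{ik}>\nu_{ij}=\nu_{jk}.
\end{align*}
We may assume that for each $\nu\in\mathcal V$ all triples have the same type. It remains to show that this type is (a).

Take four indices and call them $1<2<3<4$. Type (d) would give both $\nu_{23}=\nu_{12}=\nu_{24}$ and $\nu_{24}>\nu_{23}$, so it does not occur. In each of the other types $\nu_{13}+\nu_{24}=\nu_{14}+\nu_{23}$. As this holds for every $\nu\in\mathcal V$, the cross-ratio $\lambda=d_{13}d_{24}/(d_{14}d_{23})$ is a root of unity. By \eqref{eq:sum},
\[
\lambda-1=d_{12}d_{34}/(d_{14}d_{23}).
\]
This element is non-zero and algebraic over $\mathbb F_p$. Therefore $\nu_{12}+\nu_{34}=\nu_{14}+\nu_{23}$ for every $\nu\in\mathcal V$. This excludes type (b), where $\nu_{12}=\nu_{14}$ and $\nu_{34}>\nu_{23}$. It also excludes type (c), where $\nu_{34}=\nu_{14}$ and $\nu_{12}>\nu_{23}$.
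\end{proof}

\begin{prop}\label{prop:bound}
Let $H\le G$ be a finitely generated abelian group of rank $r$ whose torsion subgroup has order $\tau$. Then the size of the index set of an additive system over $H$ is bounded in terms of $r$ and $\tau$.
\end{prop}

\begin{proof}
Put $n_0=\tau+3$ and $n_\rho=N(r,n_{\rho-1})$ for $\rho\ge1$. We show by induction on $\rho$ that if $L_I$ has rank at most $\rho$, then $|I|<n_\rho$. The case $\rho=r$ is the proposition.

Suppose $L_I$ is finite, and let $i$ be the first index. Since $t\neq1$, \eqref{eq:additive} shows that the $|I|-1$ labels $a_{ij}$ are distinct. They lie in one coset of $L_I$, so $|I|\le\tau+1<n_0$.

Now suppose that $L_I$ is infinite of rank at most $\rho$, and that $|I|\ge n_\rho$. Take $F$ and $\chi$ from Proposition~\ref{prop:field}, and apply Lemma~\ref{lem:units} to $\Gamma=\chi(H)$ and $d_{ij}=\chi(a_{ij})$. We find that $F$ has positive characteristic, so $\chi(L_I)$ is infinite. We also obtain $J\subset I$ with $|J|=n_{\rho-1}$ such that $\chi(L_J)$ is finite. Hence $L_J$ has infinite index in $L_I$, and so it has rank at most $\rho-1$. The restriction of the system to $J$ contradicts the induction hypothesis.
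\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any group and let $H\le G$ be a finitely generated virtually abelian subgroup. Then $H$ has bounded packing in $G$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:index} we may assume that $H$ is abelian. By Lemma~\ref{lem:ramsey} it suffices to bound $n$ for $s$--chains $g_0,\ldots,g_n$, where $s\in G\setminus H$ is fixed. Suppose $n\ge5$. Lemma~\ref{lem:split} and Proposition~\ref{prop:additive} give an additive system over $\bar H=H/(H\cap sHs^{-1})$ with $n$ indices. Proposition~\ref{prop:bound} bounds $n$ in terms of the rank of $\bar H$ and the order of its torsion subgroup.
\end{proof}

\begin{cor}\label{cor:cat0}
Every virtually solvable subgroup of a $\czero$ group has bounded packing. So does every finitely generated abelian subgroup of an automatic group.
\end{cor}

\begin{proof}
If a group acts properly and cocompactly by isometries on a $\czero$ space, then its virtually solvable subgroups are finitely generated and virtually abelian \cite[Theorem~II.7.8]{BH}. So Theorem~\ref{thm:main} applies in both cases.
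\end{proof}

\begin{cor}\label{cor:graph}
Suppose a group $G$ acts on a simplicial graph with finitely many orbits of edges and with finitely generated virtually abelian vertex stabilizers. Then the complete subgraphs have bounded size.
\end{cor}

\begin{proof}
There are finitely many orbits of non-isolated vertices. So it is enough to consider complete subgraphs whose vertices lie in one orbit $G/H$. The edges between such vertices fall into finitely many orbits, so there is a finite set $S$ such that adjacent cosets are $S$--close. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The case of other linear groups}
\label{sec:converse}
In Lemma~\ref{lem:swap}, commutativity of $H$ produced new triangles from old ones. When $H$ satisfies no short law of this kind, we can instead glue complete graphs together in a non-positively curved way.

A word in letters $x_1^{\pm1},x_2^{\pm1},\ldots$ is \emph{alternating} if its exponents are alternately $+1$ and $-1$. Let $\mathcal W$ be the set of non-empty, cyclically reduced, alternating words of even length at most $10$. We write $[x,y]=xyx^{-1}y^{-1}$, and $\gamma_3$ denotes the third term of the lower central series of the free group on the $x_i$.

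\begin{lem}\label{lem:words}
No word in $\mathcal W$ belongs to $\gamma_3$.
\end{lem}

\begin{proof}
Suppose $w\in\mathcal W\cap\gamma_3$. All exponent sums of $w$ vanish, so each letter occurs an even number of times. If no letter occurs exactly twice, then $w$ involves at most two letters. It is then a power of a word $xy^{-1}$ or $x^{-1}y$ with $x\ne y$, and has a non-zero exponent sum. This is impossible.

Hence, after a cyclic permutation, $w=xux^{-1}v=[x,u]uv$, where $u$ and $v$ are non-empty reduced alternating words not involving $x$. Setting $x=1$ shows that $uv\in\gamma_3$, and so $[x,u]\in\gamma_3$. It follows that all exponent sums of $u$ vanish, and then so do those of $v$. A non-empty reduced word with vanishing exponent sums and of length less than $6$ has the form $y^az^by^{-a}z^{-b}$ with $a,b=\pm1$, and this word is not alternating. Thus $w$ has length at least $14$, a contradiction.
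\end{proof}

\begin{lem}\label{lem:generic}
Let $H\le GL_d(\C)$ be a group which is not virtually abelian. Then there are $h_1,h_2,\ldots\in H$ such that $w(h_1,h_2,\ldots)\ne1$ for every $w\in\mathcal W$.
\end{lem}

\begin{proof}
Passing to a finite index subgroup, we may assume that the Zariski closure $\mathbf H$ of $H$ is connected. It is not abelian, so its Lie algebra contains matrices $X,Y$ with $XY\ne YX$.

We claim that no $w\in\mathcal W$ is a law of $\mathbf H$. If some letter has a non-zero exponent sum, substitute $\exp(\epsilon X)$ for it, with $\epsilon\neq0$ small, and $1$ for all other letters. Otherwise, by Lemma~\ref{lem:words}, there are letters $x,y$ such that deleting all other letters from $w$ leaves a word congruent to $[x,y]^a$ modulo $\gamma_3$, with $a\ne0$. Its value at $(\exp(\epsilon X),\exp(\epsilon Y))$ is
\[
1+a\epsilon^2(XY-YX)+O(\epsilon^3).
\]
This proves the claim.

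We now choose the $h_k$ inductively, so that after substituting $h_1,\ldots,h_k$ for $x_1,\ldots,x_k$ no word of $\mathcal W$ is identically $1$ on $\mathbf H$ as a function of the remaining letters. The claim is the case $k=0$. Given $h_1,\ldots,h_k$, each word excludes a proper Zariski closed subset of values for $h_{k+1}$. Up to renaming the letters $x_i$ with $i>k+1$, there are only finitely many words. Since $\mathbf H$ is irreducible and $H$ is dense in it, a suitable $h_{k+1}\in H$ exists.
\end{proof}

We use complexes of groups over small categories without loops, as in \cite[Chapter~III.$\mathcal C$]{BH}. Suppose the geometric realization of such a category is a connected $2$--complex made of Euclidean triangles of finitely many shapes, and that each injective loop in the link of each local development has length at least $2\pi$. Then the complex of groups is developable, and its simply connected development is $\czero$ \cite[II.5.6 and Theorem~III.$\mathcal C$.4.17]{BH}.

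\begin{thm}\label{thm:converse}
Let $H\le GL_d(\C)$ be a group which is not virtually abelian. Then there is a group $G$, generated by $H$ and one further element, in which $H$ does not have bounded packing.
\end{thm}

\begin{proof}
Let $\mathcal Y$ be the category with objects $v$, $e$ and $c_n$ for $n\ge3$, and with arrows
\[
\varepsilon^-,\varepsilon^+\colon e\to v,\qquad \beta^n_i\colon c_n\to v\quad(1\le i\le n),\qquad \mu^n_{ij}\colon c_n\to e\quad(1\le i<j\le n).
\]
The compositions are $\varepsilon^-\mu^n_{ij}=\beta^n_i$ and $\varepsilon^+\mu^n_{ij}=\beta^n_j$. The geometric realization has one triangle for each composable pair of arrows. Enumerate these triangles.

Define a complex of groups over $\mathcal Y$ with local group $H$ at $v$ and trivial local groups elsewhere. As the twisting element of the $k$--th triangle take the element $h_k$ from Lemma~\ref{lem:generic}. There are no composable triples of arrows, so the cocycle condition is vacuous.

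Give all triangles the same Euclidean shape, with angle $\pi/6$ at $v$, angle $\pi/2$ at $e$ and angle $\pi/3$ at $c_n$. The link at $e$ is a complete bipartite graph, so it has girth $4$. The link at $c_n$ is the barycentric subdivision of the complete graph on $n$ vertices, so it has girth $6$.

The link $\Lambda$ of $v$ in the realization of $\mathcal Y$ is a bipartite graph, with the $\varepsilon^\pm$ on one side and the $\beta^n_i$ on the other, and its edges correspond to the triangles. Orient all edges towards the $\varepsilon^\pm$. The link in the local development at $v$ is the $H$--cover of $\Lambda$ in which the $k$--th edge has monodromy $h_k^{-1}$. An injective loop with fewer than $12$ edges in this cover would project to a closed path without backtracking in $\Lambda$, which traverses edges alternately forwards and backwards. This would give $w\in\mathcal W$ with $w(h_1,h_2,\ldots)=1$. So this link has girth at least $12$.

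Thus the link condition holds, and we obtain a group $G$ acting on a $\czero$ complex $X$ whose vertices of type $v$ form the $G$--set $G/H$. Each vertex of type $e$ is joined to two vertices of type $v$. These are distinct, because geodesics in $X$ are unique. Call such a pair of vertices adjacent. This defines a graph $\Delta$ on $G/H$ with one orbit of edges. So there is $s\in G$ such that two cosets are adjacent exactly when they are $\{s\}$--close.

The neighbors of type $v$ of a vertex of type $c_n$ span a complete subgraph of $\Delta$ with $n$ vertices. As $n$ is arbitrary, $H$ does not have bounded packing in $G$. Finally, $\Delta$ is connected, because $X$ and these complete subgraphs are connected. Hence $G=\langle H,s\rangle$.
\end{proof}

\section{Examples, comments and questions}
\label{sec:examples}
Example~\ref{ex:affine} shows that Theorem~\ref{thm:main} is optimal in two further respects.

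\begin{prop}\label{prop:fg}
There is a finitely generated group with an abelian subgroup which does not have bounded packing.
\end{prop}

\begin{proof}
Let $H=\mathbb Q^\times$ inside $\mathbb Q\rtimes\mathbb Q^\times$, and let $s$ be the translation by $1$. The infinitely many cosets of $H$ are pairwise $\{s\}$--close. They remain so after the countable group $\mathbb Q\rtimes\mathbb Q^\times$ is embedded in a finitely generated group.
\end{proof}

\begin{remark}
For abelian $H$, our bound on families of pairwise $S$--close cosets depends only on $|S|$, the rank of $H$, and the orders of the torsion subgroups of $H/(H\cap sHs^{-1})$ for $s\in S\cup S^{-1}$. The last dependence is unavoidable, even for $H=\Z$. Indeed, let $G=\mathbb F_q\rtimes\Z$, where a generator of $\Z$ acts as multiplication by a generator of $\mathbb F_q^\times$. Then the $q$ cosets of $\Z$ are pairwise $\{s\}$--close, where $s$ is again the translation by $1$.
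\end{remark}

Theorem~\ref{thm:converse} applies to every polycyclic group which is not virtually abelian, for instance to the integral Heisenberg group. Its proof also works for any group $H$ which merely contains a subgroup as in Lemma~\ref{lem:generic}, such as a non-abelian free group. It leaves out, among others, torsion groups.

\begin{ques}
Let $H$ be a finitely generated group which has bounded packing in every group containing it. Is $H$ virtually abelian?
\end{ques}

The groups built in Theorem~\ref{thm:converse} have arbitrarily large finite families of pairwise close cosets, and Theorem~\ref{thm:main} excludes these only by repeated use of Ramsey's theorem.

\begin{ques}
Let $H\cong\Z^r$ and suppose $H\cap sHs^{-1}=1$. How fast does the maximal length of an $s$--chain grow with $r$?
\end{ques}

\end{document}
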